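\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\kk}{\Bbbk}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AL}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\hU}{\hat{U}}
\newcommand{\hH}{\hat{H}}
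\newcommand{\hT}{\hat{T}}
\newcommand{\tx}{\tilde{x}}

\title{The optimal range of linearisations for graded unipotent quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a linear algebraic group with graded unipotent radical $U$ act linearly on a projective scheme in characteristic zero, and suppose that semistability coincides with stability for $U$. The $\hU$-theorem of B\'erczi, Doran, Hawes and Kirwan recovers the conclusions of geometric invariant theory after a twist by a character lying within an unspecified distance $\epsilon$ of the lowest weight $\omega_0$.

We show that one can take $\epsilon=(\omega_U-\omega_0)/(1+\dim U)$, where $\omega_U$ is an explicit weight which is at least the second lowest one. This range can contain many walls. Throughout it the invariants are finitely generated, they define a good quotient, and the Hilbert--Mumford criteria hold. For every nontrivial graded unipotent group the constant $1/(1+\dim U)$ is optimal: on varieties finite generation still holds at the endpoint, and it can fail at any point beyond. We also give an explicit range when the unipotent stabilisers have constant positive dimension.
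\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $H=U\rtimes R$ be a linear algebraic group over an algebraically closed field $\kk$ of characteristic zero, whose unipotent radical $U$ has dimension $r\geq1$. Assume that $U$ is graded, so that we are given a group $\hH=U\rtimes(R\times\lambda(\GG_m))$ in which $\lambda$ has only positive weights on $\Lie U$. When $\hH$ acts on a projective scheme $X$ with an ample linearisation $L$, the linearisation can be twisted by any rational character $\chi$ of $\hH/H\cong\GG_m$. The purpose of this paper is to determine how far one can twist and still be sure of the conclusions of geometric invariant theory (GIT).

For a reductive group there is no restriction. Every ample linearisation has a finitely generated algebra of invariants, this algebra defines a good quotient of the semistable locus, and (semi)stability is detected by the Hilbert--Mumford criteria \cite{GIT}. The analogue for $\hH$ is the $\hU$-theorem of B\'erczi, Doran, Hawes and Kirwan \cite[Theorem 2.4]{BDHK}; see also \cite{BDHK2}. Let $\omega_0<\omega_1<\cdots$ be the weights of $\lambda$ on the fibres of $L^*$ over its fixed points, and suppose that the fixed points of weight $\omega_0$ have trivial stabilisers in $U$. The theorem provides some $\epsilon>0$ such that the conclusions of GIT hold for $\omega_0<\chi<\omega_0+\epsilon$. Such characters are called \emph{well adapted}, while those with $\omega_0<\chi<\omega_1$ are called \emph{adapted}. In the proof, $\epsilon$ depends on the degrees of generators of certain algebras of $U$-invariants, and it is not estimated.

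The theorem has since been extended in several directions. Qiao \cite{Qiao} treats schemes with positive-dimensional stabilisers, and Modin \cite{Modin} constructs the quotients over a Noetherian base. Relative and stack-theoretic versions are due to Hamilton, Hoskins and Jackson \cite{HHJ} and to Cooper and Modin \cite{CM}. These constructions work inside one Bia{\l}ynicki-Birula stratum at a time. The variation of the quotient is studied in \cite{BJK}, where it is noted that well-adaptedness, as opposed to adaptedness, matters only for finite generation. As far as we know, no general value of $\epsilon$ has been given, and it has not been decided whether adaptedness is enough.

We will show that the $\hU$-theorem holds with
\[
\epsilon=\frac{\omega_1-\omega_0}{1+\dim U},
\]
and that there is no group $U$ for which the factor $1/(1+\dim U)$ can be increased. In particular adaptedness is never enough in general. More strongly, $\omega_1$ can be replaced with a weight $\omega_U\geq\omega_1$ which is read off from the action. The range of $\chi$ may then cross many walls, and we obtain projective quotients of open sets which meet several Bia{\l}ynicki-Birula strata.

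The factor $1/(r+1)$ comes from elimination theory. An orbit of $U$ is parametrised by an open subset of a weighted projective space of dimension $r$, and the resultant of $r+1$ sections along this parametrisation is $U$-invariant. This is a variant of the classical device of forming invariants from Chow forms of orbit closures; for resultants and Chow forms see \cite{GKZ}. These invariants yield a vanishing theorem for the higher cohomology of $U$, which takes the place of the Reynolds operator. Our passage from vanishing to finite generation is modelled on Fujita's proof of the Zariski--Fujita theorem \cite{Fujita}, and the use of cohomology to produce slices goes back to Greuel and Pfister \cite{GP}. The counterexamples combine Zariski's non-finitely generated section ring \cite{Zariski} with the idea of Faltings and W\"ustholz \cite{FW} of turning a multifiltered vector space into a bundle on a curve. The $\hU$-theorem itself is not used.

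The paper is arranged as follows. The results are stated in \S\ref{sec:results}, and \S\ref{sec:prelim} contains preliminaries. We construct invariants from resultants in \S\ref{sec:res} and prove the vanishing theorem in \S\ref{sec:van}. The main theorem is proved in \S\ref{sec:main} and its optimality in \S\ref{sec:sharp}. Positive-dimensional stabilisers are treated in \S\ref{sec:stab}, and \S\ref{sec:ex} gives examples.

\section{Statement of results}\label{sec:results}

Let $\hH$ be as above, let $w_1,\dots,w_r>0$ be the weights of $\lambda$ on $\Lie U$, and let $T$ be a maximal torus of the reductive group $R$. Put $\hU=U\rtimes\lambda(\GG_m)$ and $\hT=T\times\lambda(\GG_m)$. Let $\hH$ act on a non-empty projective scheme $X$, linearly with respect to an ample line bundle $L$. Unless we say so, $X$ need not be reduced or irreducible. Points are closed points, and varieties are reduced and irreducible.

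We regard sections of powers of $L$ as functions on the total space of $L^*$, and write $\tx$ for a nonzero vector over $x\in X$. Then
\[
S=\bigoplus_{k\geq0}H^0(X,L^{\otimes k})=\bigoplus_{k,m}S_{k,m},
\]
where $S_{k,m}$ consists of the sections $f$ of $L^{\otimes k}$ with $f\circ\lambda(t)=t^mf$. Such a section has \emph{weight} $m$ and, if $k>0$, \emph{slope} $m/k$. For $\chi\in\mathbb{Q}$, the algebras of $\hU$-invariants and of $\hH$-invariants for the linearisation twisted by $\chi$ are
\[
A_\chi=\bigoplus_{k\geq0,\ k\chi\in\mathbb{Z}}S^U_{k,k\chi}\qquad\text{and}\qquad A_\chi^R .
\]

\begin{defn}
For $x\in X$ let $\omega^-(x)$ and $\omega^+(x)$ be the weights of $\lambda$ on the fibres of $L^*$ over $\lim_{t\to0}\lambda(t)x$ and $\lim_{t\to\infty}\lambda(t)x$. Put
\[
Z_{\min}=\{x\mid\omega^+(x)=\omega_0\},\qquad X^0_{\min}=\{x\mid\omega^-(x)=\omega_0\},
\]
\[
X^{ss,\hU}_\chi=\{x\mid\omega^-(ux)\leq\chi\leq\omega^+(ux)\text{ for all }u\in U\},
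\]
and define $X^{s,\hU}_\chi$ in the same way with strict inequalities. Finally put
\[
X^{(s)s,\hH}_\chi=\bigcap_{h\in H}hX^{(s)s,\hT}_\chi ,
\]
where $X^{(s)s,\hT}_\chi$ is the classical (semi)stable locus for $\hT$ and the twisted linearisation.
\end{defn}

If $\chi$ is adapted then $X^{ss,\hU}_\chi=X^{s,\hU}_\chi=X^0_{\min}\setminus UZ_{\min}$. The hypothesis of the $\hU$-theorem, that semistability coincides with stability, is
\begin{equation}\label{sss}
\Stab_U(z)=\{e\}\quad\text{for all }z\in Z_{\min}.\tag{$ss=s$}
\end{equation}

\begin{defn}\label{def:omegaU}
Let
\[
\omega_U=\min_{x\in X,\ u\in U\setminus\{e\}}\max\{\omega^+(x),\omega^+(ux)\}
\qquad\text{and}\qquad
\chi_*=\omega_0+\frac{\omega_U-\omega_0}{r+1}.
\]
\end{defn}

The number $\omega_U$ is one of the weights $\omega_j$, and \emph{condition \eqref{sss} is equivalent to $\omega_U\geq\omega_1$}. Indeed, if $x$ and $ux$ both lie in $Z_{\min}$, then $ux=\lambda(t)u\lambda(t)^{-1}x$ for all $t$, and letting $t\to0$ gives $ux=x$.

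\begin{thm}[GIT for graded unipotent radicals in an explicit range]\label{main}
Suppose that \eqref{sss} holds, and let $\chi<\chi_*$ be rational. Then

\noindent(i) the algebras $A_\chi$ and $A_\chi^R$ are finitely generated;

\noindent(ii) $X^{ss,\hU}_\chi$ and $X^{ss,\hH}_\chi$ are the open sets on which some homogeneous element of positive degree in $A_\chi$, respectively $A^R_\chi$, is nonzero;

\noindent(iii) the morphisms $X^{ss,\hU}_\chi\to\Proj A_\chi$ and $X^{ss,\hH}_\chi\to\Proj A_\chi^R$ are good quotients by $\hU$ and $\hH$, and they restrict to geometric quotients of the open sets $X^{s,\hU}_\chi$ and $X^{s,\hH}_\chi$.

\noindent If $X$ is reduced, then (i) also holds for $\chi=\chi_*$.
\end{thm}

In particular, if $\chi<\chi_*$ is not one of the $\omega_j$, then $\Proj A_\chi$ is a projective geometric quotient of $X^{s,\hU}_\chi$. The theorem rests on the following result.

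\begin{thm}[Vanishing of higher cohomology]\label{vanthm}
Suppose that \eqref{sss} holds. Then there is a constant $c$ such that $H^i(U,S)_{k,m}=0$ whenever $i>0$ and $m\leq\chi_*k-c$.
\end{thm}

The range in Theorem \ref{main} cannot be enlarged, whatever the group.

\begin{thm}[Failure of finite generation beyond $\chi_*$]\label{sharp}
Let $U$ be any graded unipotent group of dimension $r\geq1$, and let $1/(r+1)<\theta_0\leq\theta_1$ be rational. There is a very ample linear action of $\hU$ on a normal projective variety, satisfying \eqref{sss} and $\omega_U=\omega_1$, with the following property. For every rational $\theta\in[\theta_0,\theta_1]$ and $\chi=\omega_0+\theta(\omega_1-\omega_0)$, neither $A_\chi$ nor any of its Veronese subalgebras is finitely generated.
\end{thm}

Theorems \ref{main} and \ref{sharp} together give an exact answer.

\begin{cor}
Fix a nontrivial graded unipotent group $U$ and a rational number $\theta>0$. The $\hU$-invariants for $\chi=\omega_0+\theta(\omega_1-\omega_0)$ are finitely generated for all ample linear actions on projective varieties satisfying \eqref{sss} if and only if
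\[
\theta\leq\frac1{1+\dim U}.
\]
The same is true with $\omega_U$ in place of $\omega_1$.
\end{cor}

For adapted characters, \eqref{sss} can be weakened to constancy of the dimension of the stabilisers. The quotient is already known to exist in this situation \cite[Theorem B]{Modin}; what is new below is the range of $\chi$.

\begin{thm}[An explicit range for stabilisers of constant dimension]\label{stabthm}
Suppose that $X$ is a variety and that all $U$-orbits in $X^0_{\min}$ have the same dimension $d\geq1$. If $\chi$ is rational and
\[
\omega_0<\chi\leq\omega_0+\frac{\omega_1-\omega_0}{d+1},
\]
then $A_\chi$ and $A^R_\chi$ are finitely generated. If the second inequality is strict, then $\Proj A_\chi$ is a geometric quotient of $X^0_{\min}\setminus UZ_{\min}$ by $\hU$.
\end{thm}

\begin{rmk}\label{external}
Quotients by $H$ are obtained in \cite{BDHK} from $X\times\PP^1$ with the line bundle $L\boxtimes\OO(n)$. Here $H$ acts trivially on $\PP^1$, and $\lambda$ has weights $0$ and $n$ at its two fixed points. Passing to this product changes neither $\omega_0$ nor $\omega_U$. Suppose that $X$ is reduced and satisfies \eqref{sss}, and take $n$ large. Then Theorem \ref{main} shows that the algebra $\bigoplus_{m\leq k\chi}S^H_{k,m}$ of all $H$-invariants of slope at most $\chi$ is finitely generated for every rational $\chi\leq\chi_*$.
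\end{rmk}

\section{Weights and cohomology}\label{sec:prelim}

Write $\delta_t(u)=\lambda(t)u\lambda(t)^{-1}$. In exponential coordinates we have $\kk[U]=\kk[y_1,\dots,y_r]$ with $y_i\circ\delta_t=t^{w_i}y_i$. This grades $\kk[U]$, and allows us to put $\delta_0(u)=e$. If $f\in S_{k,m}$ then
\begin{equation}\label{coaction}
f(u\tx)=\sum_ja_j(u)f_j(\tx)\qquad\text{with }a_j\in\kk[U]_{n_j},\quad f_j\in S_{k,m-n_j},\quad n_j\geq0 .
\end{equation}
Diagonalising $\lambda$ in a projective embedding gives the following standard fact.
\begin{equation}\label{slopes}
\text{The slopes of sections not vanishing at $x$ are the rational numbers in $[\omega^-(x),\omega^+(x)]$.}
\end{equation}
Hence the sets $\{\omega^-\leq a\}$ and $\{\omega^+\geq a\}$ are open. By \eqref{coaction}, the function $\omega^-$ is $U$-invariant.

Subvarieties of $X$ are closed, and an \emph{invariant} subscheme is a $\hU$-invariant one. For a reduced closed subscheme $X'$ with homogeneous ideal $I(X')$, put $S(X')=S/I(X')$. Suppose that $X'$ is invariant, and let $a$ be the minimum of $\omega^-$ on $X'$. Then $S(X')_{k,m}=0$ for $m<ak$, and so by \eqref{coaction} the elements of slope $a$ in $S(X')$ are $U$-invariant.

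An \emph{equivariant module} will mean a finitely generated graded $S$-module $M$ with a compatible rational action of $\hU$ preserving degrees. It is bigraded in the same way as $S$, and a \emph{shift} of $M$ is obtained by translating the bigrading. The rational cohomology $H^i(U,M)$ is computed by the Hochschild complex $\kk[U]^{\otimes\bullet}\otimes M$ \cite[I.4]{Jantzen}. This complex is bigraded, with $\kk[U]_n$ in bidegree $(0,n)$, and each $H^i(U,M)_{k,m}$ is finite-dimensional. We need two properties, neither of which requires finite generation.
\begin{itemize}
\item[(H1)] $H^i(U,M)_{k,m}$ is unchanged if $M$ is replaced with the $U$-submodule $\bigoplus_{n\leq m}M_{k,n}$, because $\kk[U]$ has no negative weights.
\item[(H2)] $H^i(U,\kk[U]\otimes V)=0$ for $i>0$ and any vector space $V$, where $U$ acts by translation on the first factor.
\end{itemize}

\begin{lem}\label{devissage}
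Every equivariant module has a finite filtration by equivariant submodules in which each quotient is a shift of $\kk$, or of $S(X')$ for an invariant subvariety $X'$ of the support.
\end{lem}

\begin{proof}
Let $M\neq0$, and let $\mathfrak p$ be maximal among its finitely many associated primes. The connected group $\GG_m\times\hU$, whose first factor defines the degree, preserves $\mathfrak p$. It therefore preserves the nonzero submodule of elements killed by $\mathfrak p$, and by the Lie--Kolchin theorem it has an eigenvector there. This vector is bihomogeneous and $U$-invariant, and its annihilator is $\mathfrak p$ by maximality. So it generates a shift of $S/\mathfrak p$. Repeat with the quotient; the process stops because $M$ is Noetherian.
\end{proof}

From now until the end of \S\ref{sec:main} we assume \eqref{sss}. We will make constant use of the closed $\lambda$-invariant set
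\[
Y=\{x\in X\mid\omega^+(x)<\omega_U\},
\]
which equals $Z_{\min}$ when $\omega_U=\omega_1$. By Definition \ref{def:omegaU},
\begin{equation}\label{disjoint}
uY\cap Y=\emptyset\qquad\text{for all }u\in U\setminus\{e\}.
\end{equation}

\section{Invariants from resultants}\label{sec:res}

Grade $P=\kk[\AL^1\times U]=\kk[t,y_1,\dots,y_r]$ by $\deg t=1$ and $\deg y_i=w_i$. Then $\Proj P$ is a weighted projective space of dimension $r$. If $m>0$ is a common multiple of the $w_i$, then $\OO(m)$ is a line bundle generated by $P_m$.

\begin{lem}\label{reslem}
For such an $m$ there is a polynomial $\Res$ on $P_m^{r+1}$ which vanishes exactly on the tuples having a common zero in $\Proj P$. It is homogeneous of the same degree $D\geq1$ in each argument, and substituting $st$ for $t$ in all the arguments multiplies it by $s^{mD}$.
\end{lem}

\begin{proof}
The pairs consisting of a tuple and a common zero form a vector bundle over $\Proj P$, whose total space has dimension $\dim P_m^{r+1}-1$. Its projection to $P_m^{r+1}$ is proper, and the fibre over $(0,y_1^{m/w_1},\dots,y_r^{m/w_r})$ is one point. So the image is an irreducible hypersurface. Let $\Res$ be its equation.

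The hypersurface is preserved by $\mathrm{GL}(r+1)$ and by rescaling $t$, so these groups act on $\Res$ by characters. The first character is $\det^D$ for some $D\geq1$. Evaluating at $(t^m,y_1^{m/w_1},\dots,y_r^{m/w_r})$, where $\Res\neq0$, shows that the second is $s^{mD}$.
\end{proof}

\begin{propn}\label{resprop}
Let $X'$ be a reduced invariant closed subscheme on which $\omega^-$ has minimum $a<\omega_U$. If $x\in X'\setminus UY$ and $\omega^-(x)=a$, then $S(X')$ contains a $U$-invariant of slope
\[
a+\frac{\omega_U-a}{r+1}
\]
which does not vanish at $x$.
\end{propn}

\begin{proof}
Twisting by a character, we may assume that $a=0$. Then $S(X')$ has no negative weights, so the action of $\lambda(t)$ on $\Spec S(X')$ extends to $t=0$. By \eqref{coaction}, each $f\in S(X')_{k,m}$ defines an element
\[
f^\natural\in P_m\otimes S(X')_k,\qquad f^\natural(t,u;\tx')=f(u\lambda(t)\tx').
\]

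The vector $\lambda(0)\tx$ is nonzero and lies over a fixed point $z$ of weight $0$, so $z\in Y$. Suppose that $(t,u)\neq(0,e)$. The point of $X'$ under $u\lambda(t)\tx$ has $\omega^-=0$, and it lies outside $Y$. For $t\neq0$ this is because $x\notin UY$, and for $t=0$ it follows from \eqref{disjoint}. By \eqref{slopes}, some section of slope $\omega_U$ is nonzero at this point.

The sections of slope $\omega_U$ generate a finitely generated algebra, since they are the invariants of a torus. Hence for $k$ sufficiently divisible and $m=k\omega_U$, the forms $f^\natural(\,\cdot\,;\tx)$ with $f\in S(X')_{k,m}$ have no common zero on $\Proj P$. As $\dim\Proj P=r$, the same is true for $r+1$ general elements $f_0,\dots,f_r$. Put
\[
F=\Res(f_0^\natural,\dots,f_r^\natural)\in S(X')_{(r+1)Dk}.
\]
Then $F(\tx)\neq0$. Replacing $\tx'$ with $\lambda(s)\tx'$ amounts to substituting $st$ for $t$. So $F$ has weight $mD$ and slope $\omega_U/(r+1)$.

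Finally, for $v\in U$ we have $u\lambda(t)v\tx'=u\delta_t(v)\lambda(t)\tx'$, and $(t,u)\mapsto(t,u\delta_t(v))$ permutes the points other than $(0,e)$. Thus the polynomial $v\mapsto F(v\tx')$ on the affine space $U$ vanishes everywhere or nowhere. In either case it is constant, so $F$ is $U$-invariant.
\end{proof}

\section{The $U$-sweep of $Y$ and the vanishing theorem}\label{sec:van}

Resultants give no information on $UY$. There we show instead that, in slopes up to $\omega_U$, the coordinate ring is close to that of a product with $U$.

\begin{lem}\label{conductor}
Let $Y'\subseteq Y$ be a $\lambda$-invariant subvariety and let $X'=\overline{UY'}$. Use the action to embed $S'=S(X')$ in the bigraded algebra $B=\kk[U]\otimes S(Y')$, on which $U$ acts by left translation. Then there is a nonzero bihomogeneous $U$-invariant $g\in S'$ such that
\[
gB_{k,m}\subseteq S'\qquad\text{whenever }m\leq\omega_Uk .
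\]
\end{lem}

\begin{proof}
By \eqref{disjoint}, the dominant morphism $U\times\Spec S(Y')\to\Spec S'$ is injective away from $U\times\{0\}$. Since the characteristic is zero, $B$ and $S'$ have the same field of fractions.

Let $\sigma\leq\omega_U$ be rational. We claim that $B^{(\sigma)}=\bigoplus_kB_{k,\sigma k}$ is finite over $\bigoplus_kS'_{k,\sigma k}$. The algebra $B^{(\sigma)}$ consists of the invariants of an action of $\GG_m$ on $B$. So it is finitely generated, and $\Spec B\to\Spec B^{(\sigma)}$ is surjective. Its part of degree zero is $\kk$. By the Nullstellensatz and the graded Nakayama lemma, it is enough to prove the following: if all elements of slope $\sigma$ in $S'$ vanish at a point $(u,\tilde y)$ of $\Spec B$, then so do all elements of
\[
B_{k,\sigma k}=\bigoplus_{n\geq0}\kk[U]_n\otimes S(Y')_{k,\sigma k-n}\qquad(k>0).
\]
This is clear if $\tilde y=0$. Otherwise \eqref{slopes} leaves two possibilities. If $\sigma<\omega^-(uy)=\omega^-(y)$, then every $S(Y')_{k,\sigma k-n}$ vanishes at $\tilde y$. If $\sigma>\omega^+(uy)$, then $uy\in Y$, so $u=e$ by \eqref{disjoint}. The summands with $n>0$ then vanish because $u=e$, and the summand with $n=0$ vanishes because $\sigma>\omega^+(y)$. This proves the claim.

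The algebra $B^{\leq}=\bigoplus_{m\leq\omega_Uk}B_{k,m}$ is finitely generated by Gordan's lemma, and its elements are integral over $S'$ by the claim. So $S'[B^\leq]$ is a finite $S'$-module inside the field of fractions of $S'$, and the ideal $\{g\in S'\mid gB^\leq\subseteq S'\}$ is nonzero. This ideal is preserved by $\GG_m\times\hU$, since $B^\leq$ is. We take $g$ to be an eigenvector in it.
\end{proof}

Theorem \ref{vanthm} is the case $M=S$ and $\rho=\chi_*$ of the next result.

\begin{propn}\label{van}
Let $M$ be an equivariant module and let $\rho\leq\omega_U$. Suppose that
\[
\rho\leq\frac{r\,\omega^-(x)+\omega_U}{r+1}
\]
for every $x\in X\setminus UY$ in the support of $M$. Then there is a constant $c$ such that $H^i(U,M)_{k,m}=0$ whenever $i>0$ and $m\leq\rho k-c$.
\end{propn}

\begin{proof}
We use induction on the Krull dimension of $M$. The conclusion is preserved by shifts and extensions, and it holds for $\kk$ by (H1). By Lemma \ref{devissage} we may therefore assume that $M=S'=S(X')$ for an invariant subvariety $X'$. Note that $H^i(U,S')_{k,m}=0$ for $k<0$.

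Let $a$ be the minimum of $\omega^-$ on $X'$. It is attained on a dense open subset $X''$. If $a\geq\omega_U$, then $a\geq\rho$ and the conclusion holds with $c=1$ by (H1). So assume that $a<\omega_U$.

\emph{Case 1: $X''\not\subseteq UY$.} By Proposition \ref{resprop} and the hypothesis, there is a nonzero $U$-invariant $F\in S'_{k_0,m_0}$ with $k_0>0$ and $m_0\geq\rho k_0$. Consider the exact sequence
\[
H^i(U,S')_{k-k_0,m-m_0}\xrightarrow{\ F\ }H^i(U,S')_{k,m}\longrightarrow H^i(U,S'/FS')_{k,m}.
\]
By induction the last term vanishes for all $i>0$ in some region $m\leq\rho k-c$. Since $m_0\geq\rho k_0$, subtracting $(k_0,m_0)$ preserves this region. For $(k,m)$ in the region, $H^i(U,S')_{k,m}$ is therefore a quotient of $H^i(U,S')_{k-nk_0,m-nm_0}$ for every $n\geq0$. The latter group is zero once $nk_0>k$.

\emph{Case 2: $X''\subseteq UY$.} Then $X'=\overline{UY'}$ for some irreducible component $Y'$ of $Y\cap X'$. Let $B$ and $g\in S'_{k_0,m_0}$ be as in Lemma \ref{conductor}, and let $J=S'\cap gB$. This is a nonzero invariant ideal of $S'$. It agrees with $gB$ in all bidegrees $(k,m)$ with $m-m_0\leq\omega_U(k-k_0)$. By (H1) and (H2), the higher cohomology of $J$ vanishes in these bidegrees. Since $\rho\leq\omega_U$, the conclusion holds for $J$. It holds for $S'/J$ by induction, and hence for $S'$.
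\end{proof}

\section{When the character is at most $\chi_*$}\label{sec:main}

In this section we prove Theorem \ref{main}. We fix $\chi$ and write $A=A_\chi$.

\subsection{Finite generation}
Assume either that $\chi<\chi_*$, or that $\chi=\chi_*$ and $X$ is reduced.

\begin{lem}\label{orbitlem}
If $x\in X^{ss,\hU}_\chi$, then there is an invariant subvariety $X'\subseteq\overline{\hU x}$ such that $S(X')$ contains a nonzero $U$-invariant of slope $\chi$.
\end{lem}

\begin{proof}
Let $X'=\overline{\hU x}$. The minimum of $\omega^-$ on $X'$ is $a=\omega^-(x)\leq\chi$, and $S(X')$ has nonzero $U$-invariants of slope $a$. So we may assume that $a<\chi$. Since $S(X')$ is a domain, the slopes of its nonzero $U$-invariants form a convex subset of $\mathbb{Q}$. It is thus enough to find one of slope at least $\chi$.

If $x\notin UY$, then Proposition \ref{resprop} gives one of slope at least $\chi_*$. Otherwise we may move $x$ in its $U$-orbit so that $x\in Y$. If $\omega^+(x)>\chi$, apply Lemma \ref{conductor} to $Y'=\overline{\lambda(\GG_m)x}$, and choose a nonzero $f\in S(Y')$ of slope $\omega^+(x)<\omega_U$. Then $g\cdot(1\otimes f^n)$ is a nonzero $U$-invariant in $S(X')$, and its slope exceeds $\chi$ for large $n$.

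There remains the case $\omega^+(x)=\chi$. Here we take instead the orbit closure of $\lim_{t\to\infty}\lambda(t)x$, on which the minimum of $\omega^-$ is $\chi$.
\end{proof}

Let $N\subseteq X$ be the common zero set of the ideal $A_+$ of elements of positive degree. Choose finitely many homogeneous $f_j\in A_+$ which cut out $N$, and let $A'$ be the Noetherian algebra that they generate. For an equivariant module $M$ put
\[
\sH^i(M)=\bigoplus_kH^i(U,M)_{k,k\chi}.
\]
This is a graded $A'$-module which is bounded below and has finite-dimensional pieces.

\begin{lem}\label{finlem}
Fix $i\geq0$. Suppose that $\sH^i(M)$ is finite-dimensional whenever $M$ is a shift of $S(X')$ for an invariant subvariety $X'\subseteq N$. Then $\sH^i(M)$ is a finite $A'$-module for every equivariant module $M$.
\end{lem}

\begin{proof}
We again use induction on the dimension of $M$. The conclusion is preserved by extensions and is clear for shifts of $\kk$. By Lemma \ref{devissage} and the hypothesis, we may assume that $M$ is a shift of $S(X')$ with $X'\not\subseteq N$. Then some $f_j$ is a non-zero-divisor on $M$, and $\sH^i(M)/f_j\sH^i(M)$ embeds in $\sH^i(M/f_jM)$. The latter is finite over $A'$ by induction. The graded Nakayama lemma completes the proof.
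\end{proof}

We first apply this lemma with $i=1$. There is some $\rho\in(\chi,\omega_U]$ for which Proposition \ref{van} applies to all modules supported in $N$. If $\chi<\chi_*$ we take $\rho=\chi_*$. If $\chi=\chi_*$ and $X$ is reduced, then Proposition \ref{resprop} applied to $X$ shows that $\omega^-\geq\omega_1$ on $N\setminus UY$, and we take $\rho=(r\omega_1+\omega_U)/(r+1)$. Since $\rho>\chi$, the hypothesis of Lemma \ref{finlem} holds. So $\sH^1(M)$ is always finite over $A'$.

Now let $X'\subseteq N$ be an invariant subvariety. In the exact sequence
\[
A\longrightarrow\sH^0(S(X'))\longrightarrow\sH^1(I(X'))
\]
the first map is zero in positive degrees. Hence the part of $\sH^0(S(X'))$ of positive degree is a finite $A'$-module. It is killed by all the $f_j$, so it is finite-dimensional. It is also closed under taking powers in the domain $S(X')$, so it is zero. By Lemma \ref{orbitlem}, $N$ does not meet $X^{ss,\hU}_\chi$. Conversely, every point outside $N$ lies in $X^{ss,\hU}_\chi$ by \eqref{slopes}. Thus
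\begin{equation}\label{HMU}
X\setminus N=X^{ss,\hU}_\chi .
\end{equation}

Next we apply Lemma \ref{finlem} with $i=0$. Let $X'\subseteq N$ be an invariant subvariety, and let $f\in S(X')^U_{k,m}$ with $k>0$ be nonzero at $x\in X'$. Then $m/k$ lies in the interval $[\omega^-(x),\min_u\omega^+(ux)]$. This interval has integer endpoints, and by \eqref{HMU} it does not contain $\chi$. So $|m-k\chi|\geq k/q$, where $q$ is the denominator of $\chi$. It follows that $\sH^0$ of any shift of $S(X')$ is finite-dimensional.

Lemma \ref{finlem} now shows that $A=\sH^0(S)$ is finite over $A'$, and so is finitely generated. The same holds for $A^R$, because $R$ is reductive. This proves Theorem \ref{main}(i), including the case $\chi=\chi_*$.

\subsection{The quotient by $\hU$}
From now on $\chi<\chi_*$. Let $Q=\Proj A$, and let $\phi:X^{ss,\hU}_\chi\to Q$ be the morphism provided by \eqref{HMU}. We need an equivariant form of a known criterion for triviality (compare \cite{GP}).

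\begin{lem}\label{slice}
Let $U\rtimes\hT$ act on an affine scheme $\Spec B$ with $H^1(U,B)=0$. Then there is a $\hT$-invariant closed subscheme $W$ such that the action map $U\times W\to\Spec B$ is an isomorphism.
\end{lem}

\begin{proof}
We use induction on $\dim U$. Choose a surjective homomorphism $\alpha:U\to\GG_a$ which is a weight vector for $\hT$, and let $U'$ be its kernel. As a cocycle with values in the constants of $B$, the function $\alpha$ is a coboundary. So there is $s\in B$ with $s(ux)=s(x)+\alpha(u)$, and we may take $s$ to be a weight vector. Then $s$ is an equivariant morphism to $U/U'$, whence $\Spec B=U\times^{U'}s^{-1}(0)$. Since $U/U'$ is affine, Shapiro's lemma gives $H^1(U',B/sB)=H^1(U,B)=0$. Now apply the induction hypothesis to $s^{-1}(0)$.
\end{proof}

Let $f\in A$ be a $T$-weight vector of degree $k>0$. The corresponding affine open sets $Q_f$ cover $Q$, and $\phi^{-1}(Q_f)=X_f$. The part of $H^1(U,\OO(X_f))$ of weight $m$ is
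\[
\varinjlim_nH^1(U,S)_{nk,\,nk\chi+m},
\]
which is zero by Theorem \ref{vanthm} because $\chi<\chi_*$. Lemma \ref{slice} gives
\begin{equation}\label{product}
X_f\cong U\times W,\qquad\OO(Q_f)=\OO(X_f)^{\hU}=\OO(W)^{\lambda(\GG_m)}.
\end{equation}
So over $Q_f$ the morphism $\phi$ is the projection to $W$ followed by an affine GIT quotient by $\GG_m$. It is therefore a good quotient.

For $x\in X_f$, we have $\omega^-(x)=\chi$ (respectively $\omega^+(x)=\chi$) exactly when $\lambda(t)x$ has a limit in $X_f$ as $t\to0$ (respectively $t\to\infty$). Hence $x\in X^{s,\hU}_\chi$ if and only if its projection to $W$ has neither limit in $W$. This says that the projection is a stable point of the affine $\GG_m$-scheme $W$. Thus $X^{s,\hU}_\chi$ is the preimage of an open set $Q^\circ\subseteq Q$, over which $\phi$ is a geometric quotient. This proves (ii) and (iii) for $\hU$.

\subsection{The quotient by $\hH$}
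The group $R$ acts on $Q$ with the linearisation defined by $A$, and $Q/\!/R=\Proj A^R$. We claim that
\begin{equation}\label{HMT}
\bigcap_{u\in U}uX^{ss,\hT}_\chi=\phi^{-1}(Q^{ss,T}),\qquad
\bigcap_{u\in U}uX^{s,\hT}_\chi=\phi^{-1}(Q^\circ\cap Q^{s,T}).
\end{equation}

If $\phi(x)$ is $T$-semistable, then some element of $A^T_+$ is nonzero on $Ux$, so every $ux$ is $\hT$-semistable. Suppose that $\phi(x)\in Q^\circ\cap Q^{s,T}$. The $T$-weight vectors in $A$ which are nonzero at $x$ show that the $\hT$-weight polytope of $ux$ contains a neighbourhood of $(0,\chi)$ in the hyperplane of $\lambda$-weight $\chi$. The polytope also has points on both sides of this hyperplane, since $x\in X^{s,\hU}_\chi$. So $ux$ is $\hT$-stable.

Conversely, suppose that every $ux$ is $\hT$-semistable (respectively $\hT$-stable). Then $x$ lies in $X^{ss,\hU}_\chi$ (respectively $X^{s,\hU}_\chi$). Let $\mu$ be a nontrivial one-parameter subgroup of $T$. Choose a homogeneous $T$-weight vector $f\in A_+$ which is nonzero at $\lim_{t\to0}\mu(t)\phi(x)$, and write $f\circ\mu(t)=t^bf$. By the Hilbert--Mumford criterion on $Q$, we must show that $b\leq0$ (respectively $b<0$).

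We have $x\in X_f$, and we may move $x$ in its $U$-orbit so that it lies in the slice $W$ of \eqref{product}. By hypothesis there is a section $F$ of slope $\chi$, nonzero at $x$, with $F\circ\mu(t)=t^{b'}F$ and $b'\leq0$ (respectively $b'<0$). After taking powers we may assume that $F$ and $f$ have the same degree. By \eqref{product}, $(F/f)|_W$ defines a function on $Q_f$. It is nonzero at $\phi(x)$, and composing it with $\mu(t)$ multiplies it by $t^{b'-b}$. Since $\mu(t)\phi(x)$ has a limit in $Q_f$ as $t\to0$, we get $b\leq b'$. This proves \eqref{HMT}.

Intersecting the $R$-translates of \eqref{HMT} and using the classical Hilbert--Mumford criteria, we obtain
\[
X^{ss,\hH}_\chi=\phi^{-1}(Q^{ss,R}),\qquad X^{s,\hH}_\chi=\phi^{-1}(Q^\circ\cap Q^{s,R}).
\]
Composing $\phi$ with the classical quotient $Q^{ss,R}\to Q/\!/R$ completes the proof of Theorem \ref{main}.\qed

\section{When the character exceeds $\chi_*$}\label{sec:sharp}

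We now prove Theorem \ref{sharp}. The variety will be a bundle of weighted projective spaces over a curve. The main task is to make the linearisation ample, and this is where the inequality $\theta_0>1/(r+1)$ is used.

Decreasing $\theta_0$ if necessary, we assume that $\theta_0<1$. Fix a common multiple $m$ of the $w_i$ such that $\theta_0m$ is an integer and
\[
\kappa:=\frac{m+w_1+\dots+w_r}{r+1}<\theta_0m .
\]

\subsection{A filtered vector space}
Keep the notation $P=\kk[\AL^1\times U]$ of \S\ref{sec:res}. For $v\in U$, let $\tau_v$ be the graded automorphism of $P$ given by composition with $(t,u)\mapsto(t,u\delta_t(v))$.

Let $\cU$ be the enveloping algebra of $\Lie U$, graded by weight, so that $\cU_j$ is dual to $\kk[U]_j$. The dual of $P_m=\bigoplus_{j\leq m}t^{m-j}\kk[U]_j$ is then
\[
V=\cU/\cU_{>m}=V_0\oplus\dots\oplus V_m .
\]
The transpose of $\tau_v$ is right multiplication by $v$, regarded as a truncated exponential series. For a subspace $\Lambda\subseteq V$ put
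\[
\ell(\Lambda)=\sum_{l=1}^m\dim(\Lambda\cap V_{\leq m-l}).
\]
This function is upper semicontinuous on each Grassmannian, and $\ell(\Lambda)\leq m\dim\Lambda$.

\begin{lem}\label{average}
For every nonzero subspace $\Lambda\subseteq V$ there is $v\in U$ with $\ell(\Lambda v)\leq\kappa\dim\Lambda$.
\end{lem}

\begin{proof}
Let $\hU$ act on $V$ through right multiplication and the grading. The function $\ell$ is invariant under $\lambda(\GG_m)$. If the lemma failed, we would have $\ell>\kappa\dim\Lambda$ on the closure of the $\hU$-orbit of $\Lambda$. By Borel's theorem this closure contains a fixed point. It therefore suffices to prove that $\ell(\Lambda)\leq\kappa\dim\Lambda$ when $\Lambda=I/\cU_{>m}$ for a graded right ideal $I$.

Pass to the associated graded ideal for the Poincar\'e--Birkhoff--Witt filtration, and then to an initial ideal. This gives a monomial ideal in $\Sym(\Lie U)$ with the same dimension as $I$ in each weight. Write $|\alpha|=\sum w_i\alpha_i$, and let $\Gamma\subseteq\mathbb{N}^r$ be the set of exponents $\alpha$ of its monomials with $|\alpha|\leq m$. If $\mathbb{E}$ denotes the mean over $\Gamma$, then
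\[
\ell(\Lambda)/\dim\Lambda=\mathbb{E}(m-|\alpha|).
\]
Fix $i$. Each line parallel to the $i$th axis which meets $\Gamma$ does so in a segment $h'\leq\alpha_i\leq h$, and $m-|\alpha|<w_i$ at its last point. On this segment $m-|\alpha|\leq w_i(h-\alpha_i)+w_i$, and the mean of $h-\alpha_i$ is at most the mean of $\alpha_i$. Hence
\[
\mathbb{E}(m-|\alpha|)\leq\mathbb{E}(w_i\alpha_i)+w_i .
\]
Sum over $i$ and add $\mathbb{E}(m-|\alpha|)$ to both sides. This gives $(r+1)\mathbb{E}(m-|\alpha|)\leq m+\sum w_i$, as required.
\end{proof}

\begin{lem}\label{points}
There are $v_1,\dots,v_n\in U$ such that $\sum_j\ell(\Lambda v_j)<\theta_0mn\dim\Lambda$ for every nonzero subspace $\Lambda\subseteq V$.
\end{lem}

\begin{proof}
Call $v$ bad for $\Lambda$ if $\ell(\Lambda v)>\kappa\dim\Lambda$. This is a closed condition on the pair. By Lemma \ref{average}, the elements which are bad for a given $\Lambda$ form a set of dimension at most $r-1$.

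Let $q=(\dim V)^2$, which exceeds the dimension of every Grassmannian of $V$. The $q$-tuples whose members are all bad for a common $\Lambda$ form a subset of $U^q$ of dimension less than $q+q(r-1)=\dim U^q$. So if $v_1,\dots,v_n$ are general, fewer than $q$ of them are bad for any one $\Lambda$. Then $\sum_j\ell(\Lambda v_j)\leq(n\kappa+qm)\dim\Lambda$. Since $\kappa<\theta_0m$, it is enough to take $n$ large.
\end{proof}

\subsection{An ample bundle on a curve}
Let $C$ be a smooth projective curve of gonality greater than $nm\dim V$, for example a smooth plane curve of large degree. Choose distinct points $c_1,\dots,c_n$ with local parameters $s_j$, and put $E=\sum c_j$. Let $\cP\subseteq P\otimes\OO_C$ be the sheaf of graded subalgebras which equals $P\otimes\OO_C$ away from $E$ and has stalks
\[
\cP_{c_j}=\OO_{C,c_j}[\,s_jt,\ \tau_{v_j}y_1,\dots,\tau_{v_j}y_r\,].
\]
A nonzero abelian variety over an algebraically closed field of characteristic zero has points of infinite order \cite{FJ}. So we can choose a non-torsion line bundle $\eta$ of degree zero on $C$. Put $\mathcal{D}=\OO_C(\theta_0mE)\otimes\eta$.

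\begin{lem}\label{ample}
The vector bundle $\cP_m\otimes\mathcal{D}$ is ample.
\end{lem}

\begin{proof}
In characteristic zero, a bundle on a smooth projective curve is ample if all its nonzero quotient bundles have positive degree \cite[Theorem 2.4]{Hartshorne}. We must therefore show that every nonzero subbundle $\cF\subseteq\cP_m^*$ has degree less than $\theta_0mn\operatorname{rank}\cF$.

The bundle $\cP_m^*$ contains $V\otimes\OO_C$ with colength at most $nm\dim V$. A rational section $\xi$ of $V\otimes\OO_C$ lies in the stalk of $\cP_m^*$ at $c_j$ if and only if, for every $l\geq1$, the coefficient of $s_j^{-l}$ in $\xi v_j$ belongs to $V_{\leq m-l}$.

Let $\cF_0=\cF\cap(V\otimes\OO_C)$, which defines a morphism from $C$ to a Grassmannian. If this morphism is not constant, then some ratio of Pl\"ucker coordinates is a non-constant function of degree at most $-\deg\cF_0$. By the choice of $C$ we then have $\deg\cF\leq\deg\cF_0+nm\dim V<0$. Otherwise $\cF_0=\Lambda\otimes\OO_C$ for a subspace $\Lambda$. The description of the stalks gives $\deg\cF=\sum_j\ell(\Lambda v_j)$, and Lemma \ref{points} applies.
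\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
Choose an integer $b\geq2$ with $\theta_0+\theta_1/b\leq1$. Let $x_0$ and $x_1$ be new variables of degree one, and let $\hU$ act on $\Spec P[x_0,x_1]$ by
\begin{align*}
u'\cdot(x_0,x_1,t,u)&=(x_0,\ x_1,\ t,\ \delta_{x_0}(u')u),\\
\lambda(s)\cdot(x_0,x_1,t,u)&=(x_0,\ s^bx_1,\ st,\ \delta_s(u)).
\end{align*}
This action preserves degrees, and it commutes with every $\tau_v$ and with rescaling $t$. It therefore preserves $\cP[x_0,x_1]$, which is locally on $C$ equivariantly isomorphic to $P[x_0,x_1]\otimes\OO_C$. Put
\[
\pi:X=\Proj_C\cP[x_0,x_1]\longrightarrow C,\qquad L=\OO_X(m)\otimes\pi^*\mathcal{D}.
\]
Then $X$ is a normal projective variety with a linear action of $\hU$. The bundle
\[
\mathcal{G}=(\cP_m\oplus\OO_Cx_0^m\oplus\OO_Cx_1^m)\otimes\mathcal{D}
\]
is ample by Lemma \ref{ample}, and $\pi^*\mathcal{G}$ surjects onto the relatively ample line bundle $L$. So $L$ is the pullback of $\OO(1)$ under a finite morphism $X\to\Proj_C\Sym\mathcal{G}$, and is ample.

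The fixed locus of $\lambda$ has three components. These are the section on which only $x_0$ is nonzero, the locus $x_0=x_1=0$, and the section on which only $x_1$ is nonzero. Their weights are $0$, $m$ and $bm$. Points of the first have trivial stabiliser in $U$, while $U$ fixes the second pointwise. Hence \eqref{sss} holds, $\omega_0=0$, and $\omega_U=\omega_1=m$.

Where $x_0\neq0$, the group $U$ acts transitively on the coordinate $u$. So the sheaf of $U$-invariants in $\cP[x_0,x_1]$ is $\bigoplus_{i,j,l}\OO_C(-iE)\,t^ix_1^jx_0^l$. For $\chi=\theta m$ it follows that
\[
A_\chi=\bigoplus_{\substack{i+j+l=km\\ i+bj=k\theta m}}H^0\bigl(C,\OO_C((k\theta_0m-i)E)\otimes\eta^{\otimes k}\bigr)\,t^ix_1^jx_0^l ,
\]
where $i,j,k,l\geq0$. This algebra is bigraded by $(k,i)$. Since $\eta$ is not torsion, a nonzero summand with $k>0$ has $i/km<\theta_0$.

On the other hand, let $\theta\in[\theta_0,\theta_1]$ and let $\beta\in[0,\theta_0)$ be rational. For large and divisible $k$, the numbers
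\[
i=\beta km,\qquad j=(\theta-\beta)km/b,\qquad l=km-i-j
\]
are non-negative integers by the choice of $b$. The corresponding summand is nonzero by Riemann--Roch.

So the supremum of $i/km$ over the nonzero summands of positive degree is $\theta_0$, and it is not attained. In a finitely generated bigraded algebra it would be attained on a generator. Hence $A_\chi$ is not finitely generated, and the same argument applies to its Veronese subalgebras. Replacing $L$ with a very ample power multiplies all the weights by the same integer, and completes the proof.\qed

\section{When the unipotent stabilisers have positive dimension}\label{sec:stab}

In this section we prove Theorem \ref{stabthm}. A graded domain is finitely generated as soon as one of its Veronese subalgebras is, because each residue class of degrees is isomorphic as a module to an ideal of that subalgebra. So we may replace $L$ with a very ample power. We may also twist so that $\omega_0=0$.

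Write $Z=Z_{\min}$, and let $p:X^0_{\min}\to Z$ be the limit map. For $\sigma\in S_{1,0}$ the algebra $\OO(X_\sigma)$ is non-negatively graded by weight, and its part of weight zero is $\OO(Z_\sigma)$. Thus $p$ is affine and $\hU$-invariant, and $L|_{X^0_{\min}}=p^*(L|_Z)$ equivariantly.

\subsection{The quotient}
We recall the construction by slices, in the form that we need (compare \cite{GP,BDHK,Qiao}). Fix $z\in Z$ and a graded complement $\mathfrak c$ to $\Lie\Stab_U(z)$ in $\Lie U$. Let $\xi_1,\dots,\xi_d$ be a homogeneous basis of $\mathfrak c$. Over an affine neighbourhood $Z'$ of $z$, choose functions $h_1,\dots,h_d$ on $p^{-1}(Z')$ such that $h_j$ has the weight of $\xi_j$ and $(\xi_ih_j)(z)$ is the identity matrix.

The function $h_j(\exp(\sum s_i\xi_i)x)$ is the sum of two parts. One is $\sum s_i(\xi_ih_j)(p(x))$, taken over the $\xi_i$ of the same weight as $\xi_j$. The other involves only $x$ and the $s_i$ of smaller weight. After shrinking $Z'$, the morphism
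\[
\mathfrak c\times p^{-1}(Z')\longrightarrow\AL^d\times p^{-1}(Z'),\qquad(\xi,x)\longmapsto\bigl(h(\exp(\xi)x),x\bigr)
\]
is therefore block triangular with invertible diagonal blocks, and so is an isomorphism.

This has two consequences. First, for $x\in p^{-1}(Z')$ the map $\xi\mapsto\exp(\xi)x$ is a closed immersion into $p^{-1}(Z')$. Its image is a closed $d$-dimensional subset of the orbit, so
\begin{equation}\label{fullorbit}
\exp(\mathfrak c)x=Ux .
\end{equation}
Second, $p^{-1}(Z')\cong\mathfrak c\times W$ where $W=\{h_1=\dots=h_d=0\}$, and the fibres of the projection to $W$ are the $U$-orbits. Hence $\mathcal{B}=(p_*\OO)^U$ is a graded $\OO_Z$-algebra of finite type, and the projective scheme
\[
\pi:Q=\Proj_Z\mathcal{B}\longrightarrow Z
\]
is a geometric quotient of $X^0_{\min}\setminus UZ$ by $\hU$.

Consider the $\mathbb{Q}$-line bundles $M_\chi=\pi^*L\otimes\OO_Q(\chi)$, which are ample for small $\chi>0$. Let $0<\chi<\omega_1$, and let $k$ be large and divisible. By classical GIT for $\lambda(\GG_m)$, every section of $L^{\otimes k}$ of weight $k\chi$ on $X^0_{\min}\setminus Z$ extends uniquely to $X$. Taking $U$-invariants, we find
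\begin{equation}\label{sections}
S^U_{k,k\chi}=H^0(Z,\mathcal{B}_{k\chi}\otimes L^{\otimes k})=H^0(Q,M_\chi^{\otimes k}).
\end{equation}

\subsection{Proof of Theorem \ref{stabthm}}
For $x\in p^{-1}(Z')\setminus UZ$, consider the vectors $\exp(\xi)\lambda(t)\tx$ with $(t,\xi)\in(\AL^1\times\mathfrak c)\setminus\{0\}$. By \eqref{fullorbit}, the points of $X$ under them form the set
\[
\hU x\cup\bigl(Up(x)\setminus\{p(x)\}\bigr).
\]
This set depends only on $Ux$. It lies in $X^0_{\min}\setminus Z$, where the sections of slope $\omega_1$ have no common zero.

Now repeat the construction in the proof of Proposition \ref{resprop}, with $\AL^1\times\mathfrak c$ in place of $\AL^1\times U$ and $\omega_1$ in place of $\omega_U$. For any given $x$ as above, the resultant of $d+1$ general sections is an element $F\in S$ of slope $\omega_1/(d+1)$ which is nonzero at $x$. For every $x'\in p^{-1}(Z')\setminus UZ$, the polynomial $v\mapsto F(v\tx')$ on $U$ vanishes everywhere or nowhere, and so is constant. Such points $x'$ are dense in $X$, so $F$ is $U$-invariant.

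Since $z$ and $x$ were arbitrary, \eqref{sections} shows that $M_{\omega_1/(d+1)}$ is semiample. For $0<\chi<\omega_1/(d+1)$, the class $M_\chi$ is a positive combination of this one and an ample one, so it is ample. The section ring of a semiample line bundle is finitely generated, and in the ample case its $\Proj$ is $Q$. The theorem now follows from \eqref{sections} and the reductivity of $R$.\qed

\section{Examples}\label{sec:ex}

\subsection{A linear form and a binary form}
Let $U$ be the additive group of binary forms of degree $r-1$. Let $X$ be the projective space of pairs $(a,b)$ of binary forms of degrees $1$ and $r$, with
\[
u(a,b)=(a,b+ua),\qquad\lambda(t)(a,b)=(a,tb).
\]
Then $\omega_0=0$, $\omega_U=\omega_1=1$ and $\chi_*=1/(r+1)$. The coefficients of $a$ and the resultant $F$ of $a$ and $b$ identify $\{a\neq0\}/U$ with $(\AL^2\setminus\{0\})\times\AL^1$. They therefore generate $S^U$, and $F$ has slope $1/(r+1)$.

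For all $0<\chi<1$ the locus $X^{ss,\hU}_\chi$ is $\{F\neq0\}$, with geometric quotient $\PP^1$. However $\Proj A_\chi$ is $\PP^1$ for $0<\chi<\chi_*$, a point for $\chi=\chi_*$, and empty for $\chi>\chi_*$. So the inequality $\chi<\chi_*$ must be strict for part (iii) of Theorem \ref{main}.

\subsection{Points on a line}
Let $\hU=\GG_a\rtimes\GG_m$ act by affine transformations on $X=(\PP^1)^n$, with $L=\OO(1,\dots,1)$. Normalise the weights so that $\omega_j=j$. Then $\omega^+(x)$ is the number of nonzero coordinates of $x$. For $u\neq e$, no coordinate is zero in both $x$ and $ux$. Taking points with coordinates in $\{0,1\}$ then shows that $\omega_U=\lceil n/2\rceil$. The range of Theorem \ref{main} therefore contains about $n/4$ walls, whereas the adapted characters are those in $(0,1)$.

\subsection{Trivial stabilisers at further fixed points}
Remark 2.9 of \cite{BDHK} proposes that well-adaptedness can be relaxed to allow any non-weight $\chi\in(\omega_0,\omega_j+\epsilon)$, provided that all fixed points of weight at most $\omega_j$ have trivial stabiliser in $U$. For finite generation this is not sufficient.

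To see this, take $X$ from Theorem \ref{sharp} with $\omega_0=0$ and $\theta<1$. After replacing $L$ with a power, there is an integer $n$ with $\chi<n<\omega_1$. Form $X\times\PP^1$ as in Remark \ref{external}. Its two lowest weights are $0$ and $n$, and the corresponding fixed points lie in $Z_{\min}\times\PP^1$, so they have trivial stabiliser in $U$. Yet its algebra of invariants for $\chi\in(0,n)$ surjects onto $A_\chi$, by restriction to the fibre over the fixed point of weight $0$ in $\PP^1$. It is therefore not finitely generated.

\begin{thebibliography}{99}

\bibitem{BDHK} G. B\'erczi, B. Doran, T. Hawes and F. Kirwan, \emph{Projective completions of graded unipotent quotients}, with an appendix by E. Hamilton, arXiv:1607.04181.

\bibitem{BDHK2} G. B\'erczi, B. Doran, T. Hawes and F. Kirwan, \emph{Geometric invariant theory for graded unipotent groups and applications}, J. Topol. 11 (2018), 826--855.

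\bibitem{BJK} G. B\'erczi, J. Jackson and F. Kirwan, \emph{Variation of non-reductive geometric invariant theory}, arXiv:1712.02576.

\bibitem{CM} G. Cooper and L. Modin, \emph{Intrinsic non-reductive geometric invariant theory and moduli spaces of principal bundles with non-reductive structure groups}, arXiv:2610.38837.

\bibitem{FW} G. Faltings and G. W\"ustholz, \emph{Diophantine approximations on projective spaces}, Invent. Math. 116 (1994), 109--138.

\bibitem{FJ} G. Frey and M. Jarden, \emph{Approximation theory and the rank of abelian varieties over large algebraic fields}, Proc. London Math. Soc. (3) 28 (1974), 112--128.

\bibitem{Fujita} T. Fujita, \emph{Semipositive line bundles}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 30 (1983), 353--378.

\bibitem{GKZ} I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

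\bibitem{GP} G.-M. Greuel and G. Pfister, \emph{Geometric quotients of unipotent group actions}, Proc. London Math. Soc. (3) 67 (1993), 75--105.

\bibitem{HHJ} E. Hamilton, V. Hoskins and J. Jackson, \emph{Relative geometric invariant theory: reductive and non-reductive}, arXiv:2609.05942.

\bibitem{Hartshorne} R. Hartshorne, \emph{Ample vector bundles on curves}, Nagoya Math. J. 43 (1971), 73--89.

\bibitem{Jantzen} J. C. Jantzen, \emph{Representations of algebraic groups}, second edition, American Mathematical Society, 2003.

\bibitem{Modin} L. Modin, \emph{Moduli spaces for $\Theta$-strata and non-reductive quotients}, arXiv:2505.22812.

\bibitem{GIT} D. Mumford, J. Fogarty and F. Kirwan, \emph{Geometric invariant theory}, third edition, Springer, 1994.

\bibitem{Qiao} Y. Qiao, \emph{GIT for $\hU$-actions on algebraic $\mathbb{C}$-schemes}, arXiv:2204.13884.

\bibitem{Zariski} O. Zariski, \emph{The theorem of Riemann--Roch for high multiples of an effective divisor on an algebraic surface}, Ann. of Math. (2) 76 (1962), 560--615.

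\end{thebibliography}

\end{document}
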